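\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cU{\mathcal{U}}
\def\eps{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\def\qed{\hfill$\Box$}
\newenvironment{proof}{{\noindent\bf Proof:}}{\qed\bigskip}

\begin{document}

\title{Divergence of smoothed particle hydrodynamics with spline
  kernels for smooth compressible flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyse the classical SPH (smoothed particle hydrodynamics)
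discretisation of the isentropic Euler equations in the limit where the
smoothing length tends to zero and the number of neighbours tends to
infinity at an arbitrary algebraic rate. We prove that the scheme does
not converge if the Fourier transform of the kernel takes a negative
value, as it does for all B-spline kernels in two or more dimensions.
For independently placed particles, constant initial density and any
smooth initial velocity, the mean square error reaches a fixed positive
size with probability tending to one, and artificial viscosity removes
a fixed amount of energy in vanishing time. For general smooth data
there is no algebraic order of convergence. Any well distributed
particle arrangement behaves in the same way after a vanishing
perturbation. Finally, we construct a smooth flow for which the viscous
scheme fails to converge even in the sense of distributions.
\end{abstract}

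\section{Introduction}

In this paper, we will show that the SPH method in its classical form,
with its classical kernels, is not a convergent method. We consider it
as a discretisation of the isentropic Euler equations
\begin{eqnarray}
\partial_t\rho+\nabla\cdot(\rho u)&=&0,\label{euler1}\\
\partial_t u+u\cdot\nabla u+\rho^{-1}\nabla P(\rho)&=&0\label{euler2}
\end{eqnarray}
on the torus $\T^d=\R^d/\Z^d$. Here, the pressure is
$P(\rho)=\rho^\gamma/\gamma$ with an arbitrary $\gamma>1$. The initial
data $\rho_0>0$ and $u_0$ are of class $C^\infty$, so that there is a
smooth solution on some time interval. We will never leave this
interval, and neither shocks nor boundaries play any role.

SPH goes back to Lucy \cite{Lucy} and to Gingold and Monaghan
\cite{GM}. It replaces the fluid by $N$ particles and recovers the
density by summing translates of a kernel $W$ scaled to a width $h$,
see \cite{Monaghan,Price} for reviews. The traditional choice of $W$ is
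the cubic B-spline \cite{ML}. The method is consistent if $h\to0$ and,
at the same time, the number of neighbours $Nh^d$ tends to infinity
(cf.~\cite{Rasio,ZHL}). Whether the classical scheme converges in this
limit is a long-standing question.

Convergence to a regularised equation for fixed $h$ was proved in
\cite{DGP}. For the joint limit, there are the theorems of
Oelschl\"ager \cite{Oelschlaeger} and of Franz and Wendland \cite{FW}.
They concern the case $\gamma=2$ and require, among other things, that
$W$ is a convolution square, so that $\widehat W\ge0$. This excludes
the B-splines in dimension $d\ge2$.

On the other hand, it has long been observed that particles form
clumps if a spline kernel is used with many neighbours
\cite{SS,Price}. This {\em pairing instability} has been studied by
linearising about a uniform gas at rest, see for example
\cite{Morris,RHA}. The work closest to ours is that of Dehnen and Aly
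\cite{DA}, who identified negative values of $\widehat W$ as its cause
by means of a linear analysis, an energy argument and experiments.

However, a growing mode of the linearisation does not decide the
question of convergence. The particle noise which excites it vanishes
in the limit, its wavelength vanishes as well, and it might saturate at
a vanishing amplitude or in a vanishing part of the domain. It might
also leave all macroscopic averages intact. Indeed, it has been
described as fairly benign \cite{Price}. We are not aware of any
rigorous result on its effect in the nonlinear scheme.

We will prove that the instability does destroy convergence, for every
$\gamma>1$ and every strength of the artificial viscosity, and that it
can change the macroscopic flow. In particular, the sign condition on
$\widehat W$ cannot be removed from the known convergence theorems.

Our analysis uses ideas from the theory of nonlinear instability, due
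to Guo and Strauss \cite{GS} and to Grenier \cite{Grenier}. From the
latter we take the principle that a crude stability estimate suffices
if the consistency error is of sufficiently high order; see \cite{HN}
for an application to mean field limits. The stability estimate is of
relative energy type, as in \cite{Dafermos,Oelschlaeger}. The
difficulty specific to our problem is that the perturbation is a random
field on about $h^{-d}$ cells. When it becomes visible in a typical
cell, it has already left the perturbative regime in many others, where
we have no pointwise control over densities or velocities. Hence, our
stability estimate has to hold for arbitrary particle configurations.

Our results have the following limitations. The smoothing length is the
same for all particles, and the viscosity is the linear one, acting on
approaching and receding pairs alike. We do not estimate the size of
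the limiting error, which may be small. If $\rho_0$ attains its maximum
only on a null set, we obtain a logarithmic lower bound instead of a
fixed one.

The next section describes the scheme and states the three main
theorems. The third section collects results on the linearised scheme,
and the fourth section contains the nonlinear analysis. In the fifth
section, we verify our hypothesis for the B-splines. The last section
gives the example in which weak convergence fails.

Throughout, we assume $\max\rho_0=1$ and $|u_0|\le K$. The first
condition is no restriction, since both the equations and the scheme
are invariant under multiplying densities by $s$, velocities by
$s^{(\gamma-1)/2}$ and times by $s^{-(\gamma-1)/2}$. We write
$\widehat f(k)=\int f(x)e^{-ik\cdot x}dx$ and $x_{ij}=x_i-x_j$. The
letter $C$ denotes positive constants which depend only on $d$, $W$,
$\gamma$, $K$, the viscosity parameter $\alpha$ and any parameter shown
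as a subscript. Constants in $O(\cdot)$ may depend on all fixed
quantities, including $\rho_0$ and $u_0$. We always take $h$
sufficiently small in terms of all fixed quantities.

\section{The Discretisation Scheme and its Divergence}

We will work with the following class of kernels.

\begin{definition}
A {\em kernel} is a radial and radially non-increasing function
$W:\R^d\to[0,\infty)$ with integral one, with support in the closed
unit ball and with Lipschitz continuous second derivatives. It is
called {\em indefinite} if $\widehat W(k)<0$ for some $k\in\R^d$.
\end{definition}

Let $W_h=h^{-d}W(\cdot/h)$. The specific internal energy, its
derivative, the speed of sound and the viscosity coefficient are
\[
e(\rho)=\frac{\rho^{\gamma-1}}{\gamma(\gamma-1)},\quad
q(\rho)=\frac{P(\rho)}{\rho^2},\quad
c(\rho)=\rho^{\frac{\gamma-1}2},\quad
b(\rho,\rho')=\frac{c(\rho)+c(\rho')}{\rho+\rho'}.
\]
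Each particle has the mass $M=N^{-1}\int\rho_0$ and the density
$\rho_i=\sum_jMW_h(x_{ij})$. The scheme is given by $\dot x_i=v_i$ and
\begin{equation}\label{sph}
\dot v_i=-\sum_jM\left(q(\rho_i)+q(\rho_j)
-\alpha\, b(\rho_i,\rho_j)\frac{h\,v_{ij}\cdot x_{ij}}
{|x_{ij}|^2+0.01h^2}\right)\nabla W_h(x_{ij}),
\end{equation}
where $\alpha\ge0$ is the strength of the artificial viscosity
(cf.~\cite{Monaghan}). Its energy
\[
\cE=\sum_iM\left(\tfrac12|v_i|^2+e(\rho_i)\right)
\]
does not increase, see (\ref{dissipation}) below. Since also
$\rho_i\ge MW_h(0)$, solutions exist for all times. We let $h\to0$ and
assume that, for an arbitrary but fixed $a\in(0,1]$,
\begin{equation}\label{scaling}
h^{-a}\le Nh^d\le h^{-1/a}.
\end{equation}
We set $\beta=a/(d+3)$ and
\[
\theta_N=\left|\{x\in\T^d:\rho_0(x)\ge1-1/\log N\}\right|.
\]

\begin{theorem}\label{main}
Let $W$ be an indefinite kernel and let $\gamma>1$, $\alpha\ge0$ and
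$K>0$. There is a constant $\kappa=\kappa(d,W,\gamma,\alpha,K)>0$ with
the following property. Let (\ref{scaling}) hold, let the $x_i(0)$ be
independent with density $\rho_0/\int\rho_0$ and let
$v_i(0)=u_0(x_i(0))$. Then, with probability tending to one as $h\to0$,
\begin{equation}\label{velocityerror}
\max_{0\le t\le Ch\log N}\ \sum_iM|v_i(t)-u(t,x_i(t))|^2
\ge\kappa\theta_N
\end{equation}
and, if $\alpha>0$,
\begin{equation}\label{energyloss}
\cE(t)\le\cE(0)-\kappa\theta_N\qquad\text{for all }t\ge Ch\log N.
\end{equation}
\end{theorem}

Note that $\theta_N\ge|\{\rho_0=1\}|$. Thus, the error does not tend to
zero if the initial density is constant, or merely maximal on a set of
positive measure. For any $\rho_0$, a Taylor expansion at a maximum
gives $1/\theta_N=O((\log N)^{d/2})$, which excludes every algebraic
order of convergence. The energy of the exact solution is, of course,
constant.

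The next result shows that the error is not confined to oscillations on
the scale $h$.

\begin{theorem}\label{weak}
Let $W$ be an indefinite kernel, $\gamma>1$ and $\alpha>0$. There are a
smooth solution of (\ref{euler1}), (\ref{euler2}) on
$[0,t_1]\times\T^d$ with $\rho>0$ and a constant $\kappa_1>0$ such that,
for particles as in Theorem \ref{main} and with probability tending to
one, we have at time $t_1$
\[
\sum_iM\left(v_i\cdot u(x_i)-\tfrac12|u(x_i)|^2\right)
\le\int_{\T^d}\left(\rho u\cdot u-\tfrac12\rho|u|^2\right)dx-\kappa_1.
\]
In particular, the pair $(\sum_iM\delta_{x_i},\sum_iMv_i\delta_{x_i})$
does not converge to $(\rho,\rho u)$ in the sense of distributions.
\end{theorem}

A more careful placement of the particles does not give a stable
method either.

\begin{theorem}\label{lattice}
Let $W,\gamma,\alpha,K$ be as in Theorem \ref{main} and let
(\ref{scaling}) hold. Assume that $\T^d$ is divided into $N$ sets of
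$\rho_0$-mass $M$, the $i$-th of which lies within distance
$h^{1+\beta}$ of a point $x_i^0$. Then, for small $h$, there are initial
values with
\[
h^{-1}|x_i(0)-x_i^0|+|v_i(0)-u_0(x_i^0)|=O(h^{\beta/2})
\]
for which (\ref{velocityerror}) and, if $\alpha>0$, (\ref{energyloss})
hold. If $\rho_0=1$, $u_0=0$ and the $x_i^0$ form a cubic lattice, the
exponent $\beta/2$ can be replaced by any larger number.
\end{theorem}

The proofs will be given in Sections \ref{secproof} and
\ref{secexample}. From here to the end of Section \ref{secproof}, we
measure length and time in units of $h$. The positions $X_i=x_i/h$ then
lie in $\Omega=\R^d/h^{-1}\Z^d$, the velocities $V_i=v_i$ are unchanged
and the mass of a particle is $m=M/h^d$. We have
$\rho_i=\sum_jmW(X_{ij})$, $\dot X_i=V_i$ and
\begin{equation}\label{scaled}
\dot V_i=F_i(X,V):=-\sum_jm\left[(q(\rho_i)+q(\rho_j))\nabla W(X_{ij})
+\alpha b(\rho_i,\rho_j)B(X_{ij})V_{ij}\right].
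\end{equation}
The matrix $B(x)=-\nabla W(x)\otimes x/(|x|^2+0.01)$ is symmetric,
positive semi-definite and even in $x$. Since the pressure term is the
gradient of $-\sum_je(\rho_j)$ with respect to $X_i$, we find
\begin{equation}\label{dissipation}
\dot\cE=-\frac\alpha2h^d\sum_{i,j}m^2b(\rho_i,\rho_j)\,
V_{ij}\cdot B(X_{ij})V_{ij}.
\end{equation}
We denote the unperturbed initial positions by $y_i\in\Omega$ and use
the notation
\begin{itemize}
\item $r(y)=\rho_0(hy)$, $c(y)=c(r(y))$, $r_i=r(y_i)$, $c_i=c(y_i)$,
\item $\nu=\sum_jm\delta_{y_j}-r\,dy$,
\item $\sigma=m^{1/2}$, $L=\log(1/h)$, $T=L^2$.
\end{itemize}
Finally, we fix $\ell_0\in(0,1/4]$ with $W(x)\ge W(0)/2$ for
$|x|\le\ell_0$ and divide $\Omega$ into equal cubes $Q$ with diameter
between $\ell_0/2$ and $\ell_0$.

\begin{definition}
For a family of vectors $Z=(Z_i)$ and $1\le p<\infty$ we set
\[
\|Z\|_p=\Big(h^d\sum_Q\max_{y_i\in Q}|Z_i|^p\Big)^{1/p},\quad
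\|Z\|_M=\Big(\sum_iM|Z_i|^2\Big)^{1/2},\quad
Z_i^*=\max_{j:\,|y_{ij}|\le3}|Z_j|,
\]
and $\|Z\|_\infty=\max_i|Z_i|$.
\end{definition}

Obviously, $\|Z^*\|_p\le C\|Z\|_p$. We also have $\|Z\|_M\le C\|Z\|_2$
if each cube carries a mass of at most $C$, which will always be the
case.

\section{Auxiliary Results on the Linearised Scheme}

The aim of this section is a precise description of the linear response
of the scheme to the sampling noise. We will use the inequalities of
Bernstein, Rosenthal and McDiarmid, for which we refer to \cite{BLM}.
An event will be called {\em overwhelming} if its probability is
$1-O(h^k)$ for every $k$.

Our first result concerns the quadrature error.

\begin{lemma}\label{sampling}
Let the $y_i$ be independent with density $r/\int r$. Then the following
events are overwhelming.
\begin{enumerate}
\item[(a)] For all $f$ whose supremum, Lipschitz constant and diameter
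of support are $O(1)$,
\begin{equation}\label{Q}
\int f\,d\nu=O(h^\beta).
\end{equation}
\item[(b)] We have $\sup_z|\int f_z\,d\nu|\le\sigma L$. Here, $f_z$,
$z\in[0,T]\times\Omega$, is any given deterministic family such that
the supremum and the diameter of the support of $f_z$ are $O(1)$ and
$\sup|f_z-f_{z'}|=O(h^{-1})|z-z'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide $\Omega$ into cubes with side between $h^\beta$ and $2h^\beta$.
As $m\le h^a$, the expected number of points in each of them is at
least $h^{-3\beta}/O(1)$. By Bernstein's inequality, it is overwhelming
that all these numbers have a relative error of at most $h^\beta$. This
gives (a).

For fixed $z$, the integral in (b) is a sum of independent centred
variables of size $O(m)$ with total variance $O(m)$. Hence, it exceeds
$\sigma L/2$ with probability at most $2\exp(-L^2/O(1))$. Since $\sigma$
is bounded below by a power of $h$, it suffices to apply this on a net
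whose cardinality is a power of $1/h$.
\end{proof}

The noise may be smaller than any given power of $h$. Therefore, we have
to separate it from the smooth part of the motion with high accuracy.
Given a velocity field $\bar u$ and a measure $\pi$ with $\rho=W*\pi$,
let
\[
\cF[\pi](x)=-\int\Big[\big(q(\rho(x))+q(\rho(x'))\big)\nabla W(x-x')
+\alpha b(\rho(x),\rho(x'))B(x-x')(\bar u(x)-\bar u(x'))\Big]\pi(dx').
\]

\begin{lemma}\label{background}
There is a deterministic velocity field $\bar u$ on $[0,T]\times\Omega$
with $\bar u(0,y)=u_0(hy)$ such that its flow $\bar X(t,y)$, the
velocity $\bar V=\partial_t\bar X$ and the density $\varrho_t$ of the
image of $r\,dy$ under $\bar X(t,\cdot)$ satisfy
\[
\partial_t\bar V=\cF[\varrho_t](\bar X)+O(h\sigma).
\]
Moreover, $\nabla\bar u$ and $\nabla\varrho_t$ are $O(h)$, while
$\nabla_y\bar X-I$, $\bar V-u_0(hy)$ and $\varrho_t(\bar X)-r(y)$ are
$O(hT)$.
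\end{lemma}

\begin{proof}
We return to the original variables, make the ansatz
$\bar u=\sum_{j=0}^kt^ju_j(x)$ and let $\bar\rho$ solve the continuity
equation with this velocity and with initial value $\rho_0$. With
$\tilde\rho=W_h*\bar\rho$, the acceleration field is
\[
-\nabla\big[e(\tilde\rho)+W_h*(\bar\rho\, q(\tilde\rho))\big]
-\alpha\int b(\tilde\rho(x),\tilde\rho(x-hz))B(z)
\frac{\bar u(x)-\bar u(x-hz)}h\bar\rho(x-hz)\,dz.
\]
No derivative has to fall on $W$ or $B$. Hence, all derivatives of this
field are bounded, uniformly in $h$, in terms of those of $\bar u$,
$\bar\rho$ and $1/\bar\rho$. Subtract it from
$\partial_t\bar u+\bar u\cdot\nabla\bar u$. For $j<k$, the $j$-th time
derivative of the difference at $t=0$ is $(j+1)!\,u_{j+1}$ plus an
expression in $\rho_0,u_0,\dots,u_j$. We choose $u_1,\dots,u_k$
successively such that these derivatives vanish. The $u_j$ are then
smooth uniformly in $h$, and the difference is $O(t^k)$. For $t\le hT$
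and large $k$, this is $O(\sigma)$. Rescaling gives all statements.
\end{proof}

Let $\bar X_i=\bar X(t,y_i)$, $\bar V_i=\bar V(t,y_i)$ and
$Z_i=(\xi_i,\zeta_i)=(X_i-\bar X_i,V_i-\bar V_i)$, where the positions
are lifted to $\R^d$. Expanding about $Z=0$, we write the scheme as
\begin{equation}\label{expanded}
\dot Z=(0,f(t))+\cA(t)Z+\cN(t,Z),
\end{equation}
where $f_i=F_i(\bar X,\bar V)-\partial_t\bar V_i$, the matrix $\cA(t)$
is the derivative at $Z=0$ and $\cN$ is the remainder. To describe these
terms, we introduce
\[
U=\frac{2W+(\gamma-2)W*W}\gamma,\qquad S=-\nabla U*\nu,\qquad
B_0=\int B(x)\,dx,
\]
\[
A_c^0=\begin{pmatrix}0&I\\0&-\alpha cB_0\end{pmatrix},\qquad
A_c^1(x)=\begin{pmatrix}0&0\\c^2\nabla^2U(x)&\alpha cB(x)\end{pmatrix},
\]
and the matrix $A_N$ given by
$(A_NZ)_i=A^0_{c_i}Z_i+\sum_j(m/r_i)A^1_{c_i}(y_{ij})Z_j$.

\begin{lemma}\label{expansion}
Assume (\ref{Q}). There is a constant $\delta_0=1/C\le1/4$ such that the
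following holds for $t\in[0,T]$.
\begin{enumerate}
\item[(a)] Let $\|Z\|_\infty\le\delta_0$. For every $x$, the sum
$\sum_jmW(x-X_j)$ lies in $[\varrho_t(x)/2,2\varrho_t(x)]$ and the
particles within distance $20$ of $x$ have mass at most
$C\varrho_t(x)$. Moreover, $|\cN_i(t,Z)|\le C(Z_i^*)^2$.
\item[(b)] For all $Z$, we have $|(\cA(t)Z)_i|\le CZ_i^*$ and
$|(\cA(t)Z-A_NZ)_i|=O(h^\beta)Z_i^*$.
\item[(c)] We have $f_i=O(h^\beta)$. For independent $y_i$, it is
overwhelming that $S$ and $\nabla S$ are $O(\sigma L)$ and that, for
all $i$ and $t$,
\begin{equation}\label{seed}
f_i(t)=c_i^2r_i^{-1}S(y_i)+O(h^\beta\sigma L).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{Q}) and Lemma \ref{background}, the mass bound holds and
$\sum_jmW(x-\bar X_j)=\varrho_t(x)+O(h^\beta)$. The displacements change
this sum by at most $C\delta_0\varrho_t(x)$. The acceleration $F_i$
depends only on the $Z_j$ with $|y_{ij}|\le3$. If we divide all masses
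by $r_i$, the local masses and densities become comparable to one, and
the two parts of $F_i$ acquire the factors $c_i^2\le1$ and $c_i\le1$.
Since $\nabla W$ and $B$ have Lipschitz derivatives, the derivative of
$F_i$ and its Lipschitz constant with respect to the maximum norm are at
most $C$. This proves (a) and the first part of (b).

In computing the derivative we may, at a cost of $O(h^\beta)Z_i^*$,
replace $\bar X_{jl}$ by $y_{jl}$, $\bar V_{jl}$ by zero and all
densities by $r=r_i$. This leaves
\[
-\sum_jm\Big[2q(r)\nabla^2W(y_{ij})\xi_{ij}
+q'(r)(\rho_i'+\rho_j')\nabla W(y_{ij})
+\frac{\alpha c_i}rB(y_{ij})\zeta_{ij}\Big]
\]
with $\rho_j'=\sum_lm\nabla W(y_{jl})\cdot\xi_{jl}$. By (\ref{Q}), the
sums $\sum_jm\nabla W(y_{ij})$ and $\sum_jm\nabla^2W(y_{ij})$ are
$O(h^\beta)$. Up to the same error, $\sum_jmB(y_{ij})=rB_0$ and
\[
\sum_jm\nabla W(y_{ij})\otimes\nabla W(y_{jl})=r\nabla^2(W*W)(y_{il}).
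\]
Since $2q(r)W+rq'(r)W*W=c_i^2r^{-1}U$, we obtain (b).

For (c), let $\pi_t=\sum_jm\delta_{\bar X_j}$ and
$\nu_t=\pi_t-\varrho_t$, which is the image of $\nu$ under
$\bar X(t,\cdot)$. Then
$f_i=(\cF[\pi_t]-\cF[\varrho_t])(\bar X_i)+O(h\sigma)$, and the first
claim follows from (\ref{Q}). Next, write $\tilde\rho=W*\varrho_t$,
$x=\bar X(t,y)$ and $x'=\bar X(t,y')$. We apply Lemma \ref{sampling}(b),
with $z=(t,y)$, to the functions $W(x-x')$, $\nabla W(x-x')$,
$\nabla U(y-y')$ and $\nabla^2U(y-y')$ of $y'$, and to $(hT)^{-1}$ times
each of
\[
\begin{gathered}
\big(q(\tilde\rho(x'))-q(\tilde\rho(x))\big)\nabla W(x-x'),\qquad
\nabla U(x-x')-\nabla U(y-y'),\\
b(\tilde\rho(x),\tilde\rho(x'))B(x-x')(\bar u(x)-\bar u(x')).
\end{gathered}
\]
In particular, $S$, $\vartheta=W*\nu_t$ and their gradients are
$O(\sigma L)$. We expand $\cF[\pi_t]$ in $\vartheta$, using
$W*\pi_t=\tilde\rho+\vartheta$. With $r=r(y)$, this gives
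\begin{eqnarray*}
(\cF[\pi_t]-\cF[\varrho_t])(x)&=&-2q(r)\nabla W*\nu_t(x)
-q'(r)\int(\vartheta(x)+\vartheta(x'))\nabla W(x-x')\pi_t(dx')\\
&&{}+O(hT\sigma L+\sigma^2L^2).
\end{eqnarray*}
By (\ref{Q}), the integral equals
$r\nabla W*\vartheta(x)+O(h^\beta\sigma L)$. The main terms therefore
add up to $-c(y)^2r^{-1}\nabla U*\nu_t(x)$. Finally,
$-\nabla U*\nu_t(x)=S(y)+O(hT\sigma L)$.
\end{proof}

The matrix $A_N$ discretises convolution with the matrix-valued measure
$A_c=A^0_c\delta+A^1_c$, where $\delta$ is the Dirac measure at the
origin. By rotational symmetry, each $k\ne0$ is an eigenvector of the
positive semi-definite matrix $B_0-\widehat B(k)$, with eigenvalue
\[
\mu(k)=|k|^{-2}\int k\cdot B(x)k\,(1-\cos k\cdot x)\,dx>0.
\]
We set $\mu(0)=0$. The symbol of $A_c$ has the longitudinal eigenvalues
$c\lambda_\pm(k)$, where
\begin{equation}\label{dispersion}
\lambda_\pm^2+\alpha\mu(k)\lambda_\pm+|k|^2\widehat U(k)=0,\qquad
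\mathrm{Re}\,\lambda_-\le\mathrm{Re}\,\lambda_+.
\end{equation}
All other eigenvalues, as well as those of $A^0_c$, are non-positive.
Up to the viscosity, this is the dispersion relation behind the analysis
in \cite{DA}, here for a fixed smoothing length.

If $\widehat U(k)\ge0$ then $\mathrm{Re}\,\lambda_\pm\le0$. Otherwise,
$\lambda_-<0<\lambda_+\le|k||\widehat U(k)|^{1/2}$, and the last bound
tends to zero as $|k|\to\infty$. We have
$\gamma\widehat U=\widehat W(2+(\gamma-2)\widehat W)$. For an indefinite
kernel, $\widehat W$ takes arbitrarily small negative values by
continuity. Hence, $\widehat U$ is negative somewhere and
\[
\lambda:=\max_k\mathrm{Re}\,\lambda_+(k)>0.
\]

\begin{lemma}\label{growth}
For every $\eta>0$ there is an $\omega>0$ such that, for $c\in[0,1]$ and
$t\ge0$,
\begin{equation}\label{growth1}
[e^{tA_c}]_\omega:=\int_{\R^d}e^{\omega|x|}\,d|e^{tA_c}|(x)
\le C_\eta e^{(\lambda+\eta)t}.
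\end{equation}
If (\ref{Q}) holds, the propagator $\cU$ of $\dot Z=\cA(t)Z$ satisfies,
for $0\le s\le t\le T$ and $1\le p\le\infty$,
\begin{equation}\label{growth2}
\|\cU(t,s)Z\|_p\le C_\eta e^{(\lambda+\eta)(t-s)}\|Z\|_p.
\end{equation}
\end{lemma}

\begin{proof}
Wiener's lemma states that an element of the convolution algebra
$\mathbb{C}\delta+L_1(\R^d)$ is invertible if its Fourier transform has
no zero in $\R^d\cup\{\infty\}$. Applied to determinants, it shows that
the spectrum of $A_c$ in the matrix algebra lies in
$\{\mathrm{Re}\,z\le\lambda\}$. As $A_c$ depends continuously on
$c\in[0,1]$, Cauchy's formula gives
$[e^{tA_c}]_0\le C_\eta e^{(\lambda+\eta/2)t}$. Because $A_c$ has compact
support, $[e^{tA_c}]_1$ is bounded for fixed $t$. We can therefore choose
first $t_0$ large and then $\omega$ small such that
\[
[e^{t_0A_c}]_\omega\le\tfrac12e^{(\lambda+\eta)t_0},\qquad c\in[0,1].
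\]
The norm is submultiplicative, so (\ref{growth1}) follows.

For block matrices we use the submultiplicative norm
$[A]_\omega=\max_i\sum_j|A_{ij}|e^{\omega|y_{ij}|}$. The $l$-th
convolution power of $A_c$ is $(A_c^0)^l\delta+H_c^l$, where $H^l_c$ is
Lipschitz, compactly supported and polynomial in $c$. By induction,
(\ref{Q}) shows that the $l$-th power of $A_N$ has the blocks
$(A^0_{c_i})^l\delta_{ij}+(m/r_i)H^l_{c_i}(y_{ij})$, up to an error of
norm $O(h^\beta)$. Using (\ref{Q}) once more, we obtain
$[\psi(A_N)]_\omega\le\max_c[\psi(A_c)]_\omega+O(h^\beta)$ for every
fixed polynomial $\psi$. Truncating the exponential series and using
Lemma \ref{expansion}(b), we conclude that
$[\cU(s+t_0,s)]_\omega\le e^{(\lambda+\eta)t_0}$ for small $h$. Hence,
$[\cU(t,s)]_\omega\le C_\eta e^{(\lambda+\eta)(t-s)}$, which implies
\[
\max_{y_i\in Q}|(\cU(t,s)Z)_i|\le C_\eta e^{(\lambda+\eta)(t-s)}
\sum_{Q'}e^{-\omega\,\mathrm{dist}(Q,Q')}\max_{y_j\in Q'}|Z_j|.
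\]
Young's inequality yields (\ref{growth2}).
\end{proof}

The loss $e^{\eta t}$ in these bounds is unbounded on our time interval.
It is therefore essential that the next result has no such loss in
(\ref{L1}) and (\ref{L3}). Let $Z^1$ be the solution of
\begin{equation}\label{linear}
\dot Z^1=(0,f(t))+\cA(t)Z^1,\qquad Z^1(0)=Z(0),
\end{equation}
and let $\cD(\zeta)=h^d\sum_{i,j}m^2\zeta_{ij}\cdot B(y_{ij})\zeta_{ij}$.

\begin{theorem}\label{response}
Let the $y_i$ be independent and $Z(0)=0$. Fix $\delta_*\in(0,1]$ and an
integer $n\ge2$. There are an $\eps>0$, independent of $h$, and
deterministic numbers $t_*\in[2,\min\{T,C\log N\}]$ and
$\theta\ge\max\{\theta_N/C,L^{-d}\}$ with the following property. Set
\[
\delta(t)=\delta_*e^{-\frac34\lambda(t_*-t)}.
\]
On an overwhelming event, there is a function $Z^0=(\xi^0,\zeta^0)$ such
that, for $t\in[0,t_*]$,
\begin{gather}
\|Z^0(t)\|_p^p\le C_p\theta\,\delta(t)^p,\qquad p=2,3,\dots,4n,
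\label{L1}\\
\|Z^1(t)-Z^0(t)\|_\infty\le h^\eps\delta(t),\qquad
(Z^0(t))_i^*\le h^\eps\ \text{ if }c_i<\tfrac67,\label{L2}\\
\int_{t_*-1}^{t_*}\cD(\zeta^0(s))\,ds\ge\theta\delta_*^2/C.\label{L3}
\end{gather}
\end{theorem}

\begin{proof}
We start with the response to a single particle. Let
$\cG=(G,\partial_tG)$ solve $\partial_t\cG=A_1*\cG-(0,\nabla U)$ on
$\Omega$ with $\cG(0)=0$. By (\ref{growth1}),
\begin{equation}\label{pointwise}
|\cG|+|\nabla\cG|+|\partial_t\cG|
\le C_\eta e^{(\lambda+\eta)t-\omega|x|}.
\end{equation}
For $k\in2\pi h\Z^d$ we have $\widehat G=-ik\widehat U(k)g(t,k)$ with
\[
g(0,k)=0,\qquad
\partial_tg=\frac{e^{\lambda_+t}-e^{\lambda_-t}}{\lambda_+-\lambda_-},
\]
interpreted as a limit for a double root. The set
$\cK=\{k:\mathrm{Re}\,\lambda_+(k)\ge\frac78\lambda\}$ is compact and
does not contain the origin. We define $w(t)>0$ by
\[
w(t)^2=h^d\sum_{k\in\cK\cap2\pi h\Z^d}e^{2\lambda_+(k)t}.
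\]
The set $\{\mathrm{Re}\,\lambda_+>\lambda-\eta\}$ is open and not empty.
Thus, for $0\le s\le t$,
\begin{equation}\label{w}
e^{(\lambda-\eta)t}/C_\eta\le w(t)\le Ce^{\lambda t},\qquad
e^{\frac78\lambda(t-s)}\le w(t)/w(s)\le e^{\lambda(t-s)}.
\end{equation}
On $\cK$, the functions $g$, $\partial_tg$ and $\partial_t^2g$ are
bounded by $Ce^{\lambda_+t}$. There, $\mu$ and $|k||\widehat U|$ are at
least $1/C$, and $\partial_tg\ge e^{\lambda_+t}/C$ for $t\ge1$. Outside
$\cK$, the three functions are bounded by
$C(1+t)^2e^{7\lambda t/8}\le Cw(t)$. Since $\nabla U\in H^1$, Parseval's
identity gives
\begin{equation}\label{upper}
\|\cG(t)\|_{H^1(\Omega)}+\|\partial_t\cG(t)\|_{L_2(\Omega)}\le Cw(t).
\end{equation}
With $\psi_x(z)=\partial_tG(t,z)-\partial_tG(t,z-x)$ and $t\ge1$, it
also gives
\begin{equation}\label{lower}
\iint\psi_x(z)\cdot B(x)\psi_x(z)\,dz\,dx
=2h^d\sum_k\mu|k|^2\widehat U^2(\partial_tg)^2\ge w(t)^2/C.
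\end{equation}

Next, we define $t_*$ by $\sigma w(t_*)=\delta_*$. By (\ref{w}) and
(\ref{scaling}), $t_*\le C\log N$, and both $t_*/L$ and $L/t_*$ are
$O(1)$. Let
\[
\chi(y)=w(c(y)t_*)/w(t_*)\le1,\qquad\theta=h^d\int_\Omega\chi^2\,dy.
\]
Since $\chi\ge e^{-\lambda(1-c)t_*}$, we have $\theta\ge\theta_N/C$ and
hence $\theta\ge L^{-d}$. Let $\eps>0$ be small in terms of $a$, $\beta$
and $n$. By (\ref{w}), we can choose $\eta$ so small that
\begin{equation}\label{loss}
L^4e^{(\lambda+\eta)t}\le h^{-\eps}w(t),\qquad
\sigma L^4e^{(\lambda+\eta)t}\le h^{-\eps}\delta(t),\qquad
0\le t\le t_*+3.
\end{equation}
Let $\Phi=(\phi,\partial_t\phi)=\cG*\nu$ and
\[
Z^0(t,y)=r(y)^{-1}\big(\phi,\,c(y)\partial_t\phi\big)(c(y)t,y),\qquad
Z_i^0(t)=Z^0(t,y_i).
\]
If the values of $r$ and $c$ are frozen, this function solves
$\partial_tZ^0=A_c*Z^0+(0,c^2r^{-1}S)$. On the events of Lemmas
\ref{sampling} and \ref{expansion}, the bound (\ref{growth1}) shows that
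$\Phi$ and its first derivatives are $O(\sigma Le^{(\lambda+\eta)t})$.
By (\ref{Q}), Lemma \ref{expansion}(b) and (\ref{seed}), the $Z_i^0$
therefore solve (\ref{linear}) up to an error
$O(h^\beta\sigma Le^{(\lambda+\eta)t})$. Now (\ref{growth2}) and
(\ref{loss}) give $\|Z^1-Z^0\|_\infty\le h^{\beta-\eps}\delta(t)$. If
$c_i<6/7$, the same bounds give
$(Z^0)^*_i\le h^{-\eps}e^{-\lambda t_*/7}$. This proves (\ref{L2}).

For (\ref{L1}), we use Rosenthal's inequality in the form
\[
\E\Big|\int\psi\,d\nu\Big|^p\le C_p\Big(\sigma^p\|\psi\|_{L_2}^p
+\sigma^{2p-2}\|\psi\|_{L_\infty}^{p-2}\|\psi\|_{L_2}^2\Big),
\qquad p\ge2.
\]
By (\ref{pointwise}), (\ref{upper}) and (\ref{loss}), the $p$-th moments
of $\Phi(s,y)$ and of its first derivatives are at most
$C_p(\sigma w(s))^p$ for $s\le t_*+3$. For an integer $l\in[0,t_*]$, let
\[
Y_Q=\sup\{|Z^0(t,y)|/\delta(t):y\in Q,\ l\le t\le\min\{l+1,t_*\}\}.
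\]
Here, $c(y)t$ ranges over an interval of length at most two. Sobolev's
embedding theorem in the variables $(s,y)$ shows, first for $p>d+1$ and
then for all $p$, that
\begin{equation}\label{local}
(\E Y_Q^p)^{1/p}\le C_p\frac{\sigma w(c(y)l)}{r(y)\delta(l)}
\le C_p(\chi(y)+h^\eps),\qquad y\in Q.
\end{equation}
The last step follows from (\ref{w}). Indeed, if $c\ge6/7$ then
$r\ge1/C$ and $\sigma w(cl)\le\chi\delta(l)$, and otherwise
$\sigma w(cl)\le\delta(l)e^{-\lambda t_*/8}$. Hence, for $p\ge2$, the
variable $h^d\sum_Q\min\{Y_Q,h^{-\eps}\}^p$ has expectation at most
$C_p\theta$.

If one point $y_j$ is moved, the changes of the $Y_Q$ add up to at most
$\sigma h^{-\eps}$ in absolute value, by (\ref{pointwise}) and
(\ref{loss}). Our variable thus changes by at most
$p\sigma h^{d-p\eps}$. Since $N\sigma^2\le h^{-d}$, the squares of these
$N$ bounds add up to $O(h^{1/2})$ for $p\le4n$. By McDiarmid's
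inequality, it is overwhelming that the variable deviates from its mean
by at most $h^{1/8}\le\theta$. The truncation is inactive on the event
considered above, and there are only $O(L)$ values of $l$. This proves
(\ref{L1}).

Finally, let $t\in[t_*-1,t_*]$. We apply (\ref{Q}) to both sums in
$\cD$, using a Lipschitz partition of unity for the outer one, and
obtain
\begin{equation}\label{Dint}
\cD(\zeta^0(t))=h^d\iint c(y)^2\Delta\cdot B(y-y')\Delta\,dy'dy
+O(h^{\beta-2\eps}),
\end{equation}
where $\Delta=\partial_t\phi(c(y)t,y)-\partial_t\phi(c(y)t,y')$. We have
$\Delta=\int\psi\,d\nu$ with $\psi=\psi_{y-y'}(y-\cdot)$, taken at time
$c(y)t$. Its covariance matrix is
\[
\sigma^2\int\psi\otimes\psi\,r
-\frac{\sigma^2}{\int r}\int\psi r\otimes\int\psi r
=\sigma^2r(y)\int\psi\otimes\psi+O(h^{1-2\eps}),
\]
by (\ref{pointwise}) and (\ref{loss}). Where $c(y)\ge6/7$, we have
$\sigma w(c(y)t)\ge\delta_*\chi(y)/C$, and elsewhere $\chi\le h^\eps$.
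By (\ref{lower}), the integral in (\ref{Dint}) thus has expectation at
least $\theta\delta_*^2/C$.

Now project $\Delta$ onto the ball of radius $2h^{-\eps}$. This has no
effect on an overwhelming event. As $\Delta$ is always bounded by a
power of $1/h$, it changes the expectation by $O(h)$. After this
truncation, moving one point changes the integral, integrated over $t$,
by $O(\sigma h^{d-2\eps})$. McDiarmid's inequality gives (\ref{L3}).
\end{proof}

\section{Proof of Divergence}\label{secproof}

We now prove Theorems \ref{main} and \ref{lattice}. As in a convergence
proof, we will combine a consistency estimate with a stability estimate.
The object of comparison, however, is an approximate solution which
contains the instability. Throughout this section we assume (\ref{Q}).

We cannot expect $Z^0$ to be uniformly small, since (\ref{L1}) controls
only averages over the cubes. We will cut it off where it is large. Such
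places are so rare that the resulting consistency error is of
arbitrarily high order in the amplitude.

\begin{proposition}\label{consistency}
Assume (\ref{L1}), (\ref{L2}), $\theta\ge L^{-d}$ and
$\|Z(0)\|_\infty\to0$. There is a Lipschitz function $\hat Z$ on
$[0,t_*]$ with $\hat Z(0)=Z(0)$ and $\|\hat Z\|_\infty\le\delta_0$ which
solves (\ref{expanded}) up to a residual $R$, such that
\[
\|\hat Z(t)-Z^0(t)\|_M^2\le C\theta\delta_*^4,\qquad
\|R(t)\|_M^2\le C_n\theta\,\delta(t)^{2n}.
\]
\end{proposition}

\begin{proof}
Let $\delta_1\le\delta_0$ and let $\Pi$ project each $Z_i$ onto the ball
of radius $\delta_1$. We define $Z^2$ by
\[
\dot Z^2=\cA(t)Z^2+\cN(t,\Pi(Z^1+Z^2)),\qquad Z^2(0)=0,
\]
and set $\tilde Z=Z^1+Z^2$ and $\hat Z=\Pi\tilde Z$. By Lemma
\ref{expansion}(a), the $i$-th component of the nonlinear term is at
most
\[
C\min\{\delta_1,\tilde Z_i^*\}^2
\le C\big((Z^1)_i^*\big)^2+C\delta_1(Z^2)_i^*.
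\]
Hence, (\ref{growth2}) with $\eta=\lambda/8$ yields
\[
\|Z^2(t)\|_p\le C\int_0^te^{\frac98\lambda(t-s)}
\left(\|Z^1(s)\|_{2p}^2+\delta_1\|Z^2(s)\|_p\right)ds,
\]
where $C$ does not depend on $p$ or $\delta_1$. We fix $\delta_1$ such
that $C\delta_1\le\lambda/8$. By (\ref{L2}), the bound (\ref{L1}) also
holds for $Z^1$. The function $\delta(s)^2$ grows at the rate
$\frac32\lambda>\frac54\lambda$. Gronwall's inequality therefore gives,
for $p=2,\dots,2n$,
\[
\|Z^2(t)\|_p\le C_p\theta^{1/p}\delta(t)^2,\qquad
\|\tilde Z(t)\|_p\le C_p\theta^{1/p}\delta(t).
\]
Together with $|\hat Z_i-\tilde Z_i|\le|\tilde Z_i|^2/\delta_1$ and
(\ref{L2}), this proves the first estimate.

If $\tilde Z_i^*(t)<\delta_1$, the projection is inactive in the $i$-th
equation for times near $t$, so $R_i(t)=0$. At almost all other times,
Lemma \ref{expansion} gives
$|R_i|\le C(1+\tilde Z_i^*)\le C_n(\tilde Z_i^*)^n$. Thus,
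$\|R\|_M^2\le C_n\|\tilde Z\|_{2n}^{2n}$.
\end{proof}

The stability estimate is the more delicate part. It makes no assumption
on the exact solution, which may contain voids, dense clumps and fast
particles.

\begin{theorem}\label{stability}
Let $\hat Z$ be Lipschitz with $\|\hat Z\|_\infty\le\delta_0$ and solve
(\ref{expanded}) on $[0,t_*]\subseteq[0,T]$ up to a residual $R$. Let
$Z$ be the exact solution with $Z(0)=\hat Z(0)$. There is a constant
$C_*=C_*(d,W,\gamma,\alpha,K)$ such that
\[
\|Z(t)-\hat Z(t)\|_M^2\le C\int_0^te^{C_*(t-s)}\|R(s)\|_M^2\,ds.
\]
Moreover, the sum of $M$ over all $i$ with $\rho_i\notin[r_i/8,8r_i]$ is
at most $C\|Z-\hat Z\|_M^2$.
\end{theorem}

\begin{proof}
Let $(\hat X,\hat V)$ be the particles belonging to $\hat Z$, so that
\[
\dot{\hat X}=\hat V+R^1,\qquad\dot{\hat V}=F(\hat X,\hat V)+R^2,\qquad
|\hat V_i|\le K+1.
\]
In this proof only, we write $\xi=X-\hat X$, $\zeta=V-\hat V$ and
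$\|\xi\|^2=\sum_im|\xi_i|^2$, with the corresponding inner product
$\langle\cdot,\cdot\rangle$. Let
\[
E(X)=\sum_im\,e(\rho_i),\qquad
J(X)=DE(X)\hat V=\sum_im\,q(\rho_i)\sum_jm\nabla W(X_{ij})\cdot\hat V_{ij},
\]
and let $E_2=E(X)-E(\hat X)-DE(\hat X)\xi$. We define $J_2$ in the same
way from $J$. Let $a_{ij}=b(\rho_i,\rho_j)B(X_{ij})$, and let
$\hat a_{ij}$ be this matrix for $\hat X$. Differentiation gives
\begin{equation}\label{relative}
\frac d{dt}\Big(\tfrac12\|\zeta\|^2+E_2\Big)
=J_2-D^2E(\hat X)(R^1,\xi)-\langle\zeta,R^2\rangle+\frac\alpha2\Sigma,
\end{equation}
where
\[
\Sigma=-\sum_{i,j}m^2\zeta_{ij}\cdot
\big(a_{ij}\zeta_{ij}+(a_{ij}-\hat a_{ij})\hat V_{ij}\big).
\]
Lemma \ref{expansion}(a), which applies to $\hat X$, and the
Cauchy--Schwarz inequality show
$|D^2E(\hat X)(R^1,\xi)|\le C\|R^1\|\|\xi\|$.

To bound the other terms, we sort the cubes and the particles. Let
$r_Q\le2$ be the value of $\varrho_t$ at the centre of $Q$. Its ratio
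for cubes at a bounded distance tends to one. Let $r_Qs_Q$ be the sum of
$m|\xi_j|^2$ over all $j$ for which $X_j$ or $\hat X_j$ is within
distance $10$ of $Q$. We call $Q$ {\em good} if $s_Q\le s_0$, and
{\em bad} otherwise, with a small constant $s_0\le1$.

For good $Q$, the $X_j$ within distance $4$ of $Q$ have mass at most
$Cr_Q$. Indeed, Lemma \ref{expansion}(a) covers those with
$|\xi_j|\le1$, and the others have mass at most $r_Qs_Q$. Within
distance $2$ of $Q$, the density sums for $X$ and $\hat X$ therefore
differ by at most $Cr_Qs_Q^{1/2}$. We fix $s_0$ such that the former
lies in $[r_Q/4,4r_Q]$ there.

A particle is called {\em regular} if $|\xi_i|\le1$ and $X_i$ lies in a
good cube $Q$. We then set $s_i=|\xi_i|^2+s_Q$. In any cube $Q$, the
particles with $|\xi_i|\le1$ have mass at most $Cr_Q$. As
$\sum_Qr_Qs_Q\le C\|\xi\|^2$, it follows that
\begin{equation}\label{count}
\sum_{Q\text{ bad}}r_Q+\sum_{i\text{ irregular}}m
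+\sum_{i\text{ regular}}ms_i\le C\|\xi\|^2.
\end{equation}
This already gives the last statement of the theorem.

Let $i$ be regular and let $\psi$ be $W$ or one of its first
derivatives. Then
\begin{equation}\label{taylor}
\sum_jm\big|\psi(X_{ij})-\psi(\hat X_{ij})
-\nabla\psi(\hat X_{ij})\cdot\xi_{ij}\big|\le Cr_Qs_i.
\end{equation}
For the terms with $|\hat X_{ij}|\le3$, this is Taylor's formula. Any
other term vanishes unless $|X_{ij}|\le1$, and then $|\xi_j|\ge1$, so
that it is at most $Cm|\xi_j|^2$. The linear terms in (\ref{taylor}) add
up to at most $Cr_Qs_i^{1/2}$. Since the densities stay in
$[r_Q/4,4r_Q]$, the particle contributes at most
$Cmr_Q^{\gamma-1}s_i\le Cms_i$ to $E_2$ and to $J_2$ in absolute value.

For an irregular particle, the constant and linear Taylor terms are
bounded by $Cm(1+l_i)$, where
\[
l_i=|\xi_i|+r_i^{-1}\sum_{j:\,|\hat X_{ij}|\le1}m|\xi_j|,\qquad
\sum_iml_i^2\le C\|\xi\|^2.
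\]
By (\ref{count}), these terms add up to at most $C\|\xi\|^2$. Let
$\Gamma(\rho)=(1+\rho^{\gamma-1})/\rho$, so that $q\le\Gamma$ and
$b(\rho,\rho')\le\Gamma(\rho)+\Gamma(\rho')$. With
\[
E_{\rm irr}=\sum_{i\text{ irregular}}m\,e(\rho_i),\qquad
\Xi=\sum_{i\text{ irregular}}\ \sum_{j:\,|X_{ij}|\le1}
m^2\big(\Gamma(\rho_i)+\Gamma(\rho_j)\big),
\]
we have shown
\begin{equation}\label{remainders}
E_2\ge E_{\rm irr}-C\|\xi\|^2,\qquad|J_2|\le C\|\xi\|^2+C\,\Xi.
\end{equation}

We claim that
\begin{equation}\label{Xi}
\Xi\le C(E_{\rm irr}+\|\xi\|^2).
\end{equation}
An irregular particle in a good cube contributes at most $Cm$. Let $Q$
be bad. Denote by $m(Q')$ the mass of the $X_j$ in a cube $Q'$, and by
$m^*$ the sum of $m(Q')$ over the cubes within distance $3$ of $Q$. If
$Q'$ is within distance $1$ of $Q$ and $X_j\in Q'$, then
$m(Q')/C\le\rho_j\le Cm^*$ by the choice of $\ell_0$. Hence,
\[
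\sum_{X_j\in Q'}m\Gamma(\rho_j)\le C\big(1+(m^*)^{\gamma-1}\big),
\]
and the pairs with $X_i\in Q$ contribute at most
\[
C\big(m^*+(m^*)^\gamma\big)\le C\sum_{\mathrm{dist}(Q,Q')\le3}
\big(m(Q')+m(Q')^\gamma\big).
\]
A good cube $Q'$ adds at most $Cr_Q$ to this sum. A bad one adds at most
$C\sum_{X_j\in Q'}m(1+e(\rho_j))$, and all its particles are irregular.
Summing over $Q$ and using (\ref{count}) proves (\ref{Xi}).

It remains to bound $\Sigma$ from above. If $i$ and $j$ are regular,
then $|a_{ij}-\hat a_{ij}|\le Cr_i^{-1}(s_i^{1/2}+s_j^{1/2})$, and the
difference vanishes unless $|\hat X_{ij}|\le3$. Since $a_{ij}\ge0$, these
pairs contribute at most $C(\|\zeta\|^2+\|\xi\|^2)$. For the remaining
pairs we use
\[
-\zeta_{ij}\cdot a_{ij}(\zeta_{ij}+\hat V_{ij})
\le\tfrac14\hat V_{ij}\cdot a_{ij}\hat V_{ij},\qquad
|\zeta_{ij}\cdot\hat a_{ij}\hat V_{ij}|\le C|\hat a_{ij}|(1+|\zeta_{ij}|^2).
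\]
As $\sum_jm|\hat a_{ij}|\le C$, we arrive at
$\Sigma\le C(\|\zeta\|^2+\|\xi\|^2+\Xi)$.

By (\ref{remainders}), there is a constant $C_1$ such that
\[
\cH:=\tfrac12\|\zeta\|^2+E_2+C_1\|\xi\|^2
\ge\tfrac12\|\zeta\|^2+\|\xi\|^2+E_{\rm irr}.
\]
We have $\cH(0)=0$ and $\dot\xi=\zeta-R^1$. Inserting our estimates into
(\ref{relative}) gives $\dot\cH\le C_*\cH+C\|R\|^2$. Gronwall's
inequality and multiplication by $h^d$ finish the proof.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}:}
We fix $n\ge2$ with $\frac32\lambda n\ge C_*+1$ and work on the events of
Lemma \ref{sampling} and Theorem \ref{response}. The number $\delta_*$
will be chosen below, and no constant $C$ depends on it. Proposition
\ref{consistency} and Theorem \ref{stability} give
$\|Z-\hat Z\|_M^2\le C\theta\delta(t)^{2n}$. Consequently,
\begin{equation}\label{close}
\|Z(t)-Z^0(t)\|_M^2\le C\theta\delta_*^4,\qquad
\|Z(t)\|_M^2\le C\theta\delta_*^2,\qquad t\in[0,t_*].
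\end{equation}
Since $\cD(\zeta^0)\le C\|\zeta^0\|_M^2$, the bound (\ref{L3}) yields a
time $t\le t_*$ with $\|\zeta^0(t)\|_M^2\ge\theta\delta_*^2/C$. The exact
velocity at the position of the $i$-th particle is
$\bar V_i+O(hT+h|\xi_i|)$. Hence, the velocity error at this time is at
least
\[
\theta^{1/2}\big(\delta_*/C-C\delta_*^2\big)-O(hT)
\]
in the norm $\|\cdot\|_M$. For small $\delta_*$, this implies
(\ref{velocityerror}).

Now let $\alpha>0$ and $t\in[t_*-1,t_*]$. Let $I$ be the set of indices
with
\[
c_i\ge\tfrac67,\qquad\rho_i\in[r_i/8,8r_i],\qquad
|\xi_i|\le\delta_*^{1/2}.
\]
By Theorem \ref{stability} and (\ref{close}), the sum of $M$ over the
indices $i\notin I$ with $c_i\ge6/7$ is at most $C\theta\delta_*$. By
the Cauchy--Schwarz inequality, (\ref{L1}) with $p=4$ and (\ref{L2}),
the pairs outside $I\times I$ contribute at most
$C\theta\delta_*^{5/2}+O(h^{2\eps})$ to $\cD(\zeta^0)$.

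For $i,j\in I$ with $|y_{ij}|\le1$, we have $b(\rho_i,\rho_j)\ge1/C$ and
$|B(X_{ij})-B(y_{ij})|\le C\delta_*^{1/2}$. Since $B\ge0$ and
$\bar V_{ij}=O(h)$, we also have
\[
V_{ij}\cdot B(X_{ij})V_{ij}\ge
\tfrac12\zeta^0_{ij}\cdot B(y_{ij})\zeta^0_{ij}
-C\delta_*^{1/2}|\zeta^0_{ij}|^2-C|\zeta_{ij}-\zeta^0_{ij}|^2-O(h^2).
\]
We keep only these pairs in (\ref{dissipation}) and obtain
\[
-C\dot\cE\ge\cD(\zeta^0)-C\theta\delta_*^{5/2}-O(h^{2\eps}).
\]
We integrate over $[t_*-1,t_*]$, use (\ref{L3}) and fix $\delta_*=1/C$
sufficiently small. This gives $\cE(t_*)\le\cE(0)-\theta/C$. As $\cE$
does not increase, $\theta\ge\theta_N/C$ and $t_*\le C\log N$, we have
proved (\ref{energyloss}).
\qed\bigskip

\noindent{\bf Proof of Theorem \ref{lattice}:}
The hypothesis implies (\ref{Q}) for $y_i=x_i^0/h$. The preceding proof
used randomness only through (\ref{Q}) and the conclusions of Theorem
\ref{response}, so it suffices to verify the latter.

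Let $k\in2\pi h\Z^d$ be within $O(h)$ of a point where $\lambda_+=\lambda$,
and let $\lambda_k=\lambda_+(k)$. We now put $\sigma=h^{\beta/2}$ and
$w(t)=e^{\lambda_kt}$. Then (\ref{w}) holds, and we define $t_*$, $\chi$
and $\theta$ as before. Let
\[
Z^0(t,y)=\sigma w(c(y)t)\cos(k\cdot y)\,
\frac{(k,\,c(y)\lambda_kk)}{|k|},\qquad Z_i(0)=Z^0(0,y_i).
\]
For frozen $c$, this solves $\partial_tZ^0=A_c*Z^0$. By Lemma
\ref{expansion}, and since $f=O(h^{\beta/2}\sigma)$, it solves
(\ref{linear}) up to an error $O(h^{\beta/2}\sigma e^{\lambda t})$. Hence,
(\ref{L2}) follows from (\ref{growth2}) and (\ref{loss}). The second
inequality in (\ref{local}) gives (\ref{L1}). To obtain (\ref{L3}), we
replace the sums by integrals as in (\ref{Dint}) and note that
\begin{eqnarray*}
\lefteqn{\int\big(\cos k\cdot y-\cos k\cdot(y-x)\big)^2\,k\cdot B(x)k\,dx}\\
&=&\int\Big(\cos^2(k\cdot y)(1-\cos k\cdot x)^2
+\sin^2(k\cdot y)\sin^2(k\cdot x)\Big)k\cdot B(x)k\,dx\ \ge\ 1/C.
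\end{eqnarray*}
For the lattice at rest, we have $\bar u=0$, $\theta=1$ and, by symmetry,
$f=0$. The same argument then works with any power of $h$ in place of
$\sigma$. In this case, the constant in the time $Ch\log N$ also depends
on that power.
\qed

\section{Indefiniteness of Spline Kernels}

To apply our results, we have to know that the usual kernels are
indefinite. In three dimensions, this can be read off from the Fourier
transforms in \cite{DA}. The following elementary criterion covers all
dimensions $d\ge2$.

\begin{proposition}\label{indefinite}
Let $d\ge2$ and let $W=\varphi(|\cdot|)$ be a kernel with an even
function $\varphi:\R\to\R$. If the univariate Fourier transform
$\widehat\varphi$ has a real zero, then $W$ is indefinite.
\end{proposition}

\begin{proof}
Suppose that $\widehat W\ge0$. Since $W$ is continuous, $\widehat W$ is
integrable. The inversion formula on the first coordinate axis shows
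\[
\widehat\varphi(k_1)=(2\pi)^{1-d}\int_{\R^{d-1}}\widehat W(k_1,k')\,dk'
\]
for almost all $k_1$. Let $k_1$ tend to a zero $k_0$ of
$\widehat\varphi$ through such values. Fatou's lemma gives
$\widehat W(k_0,\cdot)=0$. Being radial, $\widehat W$ vanishes for
$|k|\ge|k_0|$. Being analytic, it vanishes everywhere, which contradicts
$\widehat W(0)=1$.
\end{proof}

The B-spline $M_l$ is the $l$-fold convolution of the indicator function
of $[-\frac12,\frac12]$. The corresponding SPH kernel is the multiple of
$M_l(l|x|/2)$ with integral one. The cases $l=4,5,6$ are the cubic,
quartic and quintic splines. The function $M_l$ is even, non-increasing
on $[0,\infty)$, piecewise polynomial and of class $C^{l-2}$. Near the
origin, it is an even polynomial plus a multiple of $|s|^{l-1}$. Hence,
we obtain a kernel for every $l\ge4$. Since
\[
\widehat{M_l}(k)=\left(\frac{\sin(k/2)}{k/2}\right)^l
\]
vanishes at $2\pi$, all these kernels are indefinite for $d\ge2$, and
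Theorems \ref{main}, \ref{weak} and \ref{lattice} apply to them. They do
not apply to positive definite kernels such as those of \cite{Wendland},
which were recommended in \cite{DA}.

\section{Example}\label{secexample}

We finally prove Theorem \ref{weak}, now in the original variables. The
idea is to let a slab of dense gas expand into a thin one. The exact
flow converts almost all of its internal energy into kinetic energy. The
scheme cannot follow, because it has lost a fixed part of this energy at
the very beginning. Here, it matters that $\kappa$ in Theorem \ref{main}
does not depend on $\rho_0$.

\begin{lemma}\label{flow}
For every $\kappa>0$ there is a smooth solution of (\ref{euler1}),
(\ref{euler2}) on some $[0,t_1]\times\T^d$ with $\rho>0$,
$\max\rho_0=1$, $|u_0|\le4/(\gamma-1)$ and
\[
\int_{\T^d}\rho\,e(\rho)(t_1,x)\,dx\le\frac\kappa2|\{\rho_0=1\}|.
\]
\end{lemma}

\begin{proof}
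It suffices to construct a one-dimensional solution with some period
$2\Lambda$, since the statement is invariant under rescaling $t$ and $x$
by the same factor. Let $\psi$ be smooth and non-decreasing with $\psi=0$
on $(-\infty,0]$ and $\psi=1$ on $[1,\infty)$. For $\Lambda\ge8$ and
$\eps\in(0,1)$, we prescribe on $[-\Lambda,\Lambda]$
\begin{eqnarray*}
c(\rho_0)&=&\eps+(1-\eps)\big(\psi(x+2)-\psi(x-1)\big),\\
u_0&=&\frac{2(1-\eps)}{\gamma-1}
\big(\psi(x+2)+\psi(x-1)-2\psi(4x/\Lambda-1)\big).
\end{eqnarray*}
These data extend to smooth periodic functions. They satisfy the
required bounds, and $\rho_0=1$ on $[-1,1]$. We will choose first
$t_1\ge1$, then $\Lambda$ and then $\eps$. The constants $C$ do not
depend on these numbers.

The slopes $s_\pm$ of the Riemann invariants $u\pm2c/(\gamma-1)$
initially lie in $[-C/\Lambda,C_0]$. Along the characteristics with
speed $u\pm c$, they obey
\[
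\frac{ds_\pm}{dt}=-s_\pm\left(\frac{\gamma+1}4s_\pm
+\frac{3-\gamma}4s_\mp\right).
\]
As long as $|s_\pm|\le2C_0$, this gives
$s_\pm\ge-Ce^{Ct}/\Lambda\ge-C_0$ for $t\le t_1$, provided that $\Lambda$
is large. Neither slope can reach $2C_0$ for a first time, since its
derivative would then be negative because of $\gamma+1>|3-\gamma|$.
Hence, the solution stays smooth on $[0,t_1]$ with
$|\partial_xu|\le2C_0$. Along a particle path, the density changes at
most by the factor $e^{2C_0t_1}$ and thus remains positive.

Let $\Omega(t)$ be the image of $[-\Lambda,\Lambda]$ under the flow, let
$P_b(t)$ be the pressure at its end points and let
\[
H(t)=\int_{\Omega(t)}\rho\,e(\rho)\,dx,\qquad
I(t)=\int_{\Omega(t)}\tfrac12\rho\,(x-tu)^2dx+t^2H(t).
\]
Using the equations, integration by parts and $P=(\gamma-1)\rho e$, we
obtain the classical virial identity
\[
I'(t)=(3-\gamma)\,tH(t)+2\Lambda tP_b(t).
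\]
If $\eps$ is small enough, then $2\Lambda t_1^2P_b\le1$ on $[0,t_1]$,
and both $I(0)$ and the total energy are at most $C$. Thus, $I(1)\le C$.
Since $t^2H\le I$, Gronwall's inequality gives
$I(t_1)\le Ct_1^{\max\{3-\gamma,0\}}$ and hence
\[
H(t_1)\le Ct_1^{-\min\{\gamma-1,2\}}.
\]
For large $t_1$, this is at most $\kappa$, while $|\{\rho_0=1\}|\ge2$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{weak}:}
We take $\kappa$ from Theorem \ref{main} with $K=4/(\gamma-1)$ and then
the flow from Lemma \ref{flow}. Let $\cE_0$ be its conserved energy and
let $\kappa_1=\kappa|\{\rho_0=1\}|/4>0$. At time $t_1$, its kinetic
energy satisfies
\[
\int_{\T^d}\tfrac12\rho|u|^2dx\ge\cE_0-2\kappa_1.
\]
By Lemma \ref{sampling}(a) and the law of large numbers,
$\cE(0)\to\cE_0$ in probability. Hence, (\ref{energyloss}) shows that,
with probability tending to one,
\[
\sum_iM\left(v_i\cdot u(x_i)-\tfrac12|u(x_i)|^2\right)
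\le\sum_i\tfrac12M|v_i|^2\le\cE(t_1)\le\cE_0-3\kappa_1.
\]
Comparing the two inequalities gives the claim.
\qed

\begin{thebibliography}{99}

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart,
{\em Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{Dafermos} C.~M.~Dafermos, The second law of thermodynamics and
stability, {\em Arch. Rational Mech. Anal.} 70 (1979), 167--179.

\bibitem{DA} W.~Dehnen and H.~Aly, Improving convergence in smoothed
particle hydrodynamics simulations without pairing instability,
{\em Mon. Not. R. Astron. Soc.} 425 (2012), 1068--1082.

\bibitem{DGP} R.~Di Lisio, E.~Grenier and M.~Pulvirenti, The convergence
of the SPH method, {\em Comput. Math. Appl.} 35 (1998), 95--102.

\bibitem{FW} T.~Franz and H.~Wendland, Convergence of the smoothed
particle hydrodynamics method for a specific barotropic fluid flow:
constructive kernel theory, {\em SIAM J. Math. Anal.} 50 (2018),
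4752--4784.

\bibitem{GM} R.~A.~Gingold and J.~J.~Monaghan, Smoothed particle
hydrodynamics: theory and application to non-spherical stars,
{\em Mon. Not. R. Astron. Soc.} 181 (1977), 375--389.

\bibitem{Grenier} E.~Grenier, On the nonlinear instability of Euler and
Prandtl equations, {\em Comm. Pure Appl. Math.} 53 (2000), 1067--1091.

\bibitem{GS} Y.~Guo and W.~A.~Strauss, Instability of periodic BGK
equilibria, {\em Comm. Pure Appl. Math.} 48 (1995), 861--894.

\bibitem{HN} D.~Han-Kwan and T.~T.~Nguyen, Instabilities in the mean
field limit, {\em J. Stat. Phys.} 162 (2016), 1639--1653.

\bibitem{Lucy} L.~B.~Lucy, A numerical approach to the testing of the
fission hypothesis, {\em Astron. J.} 82 (1977), 1013--1024.

\bibitem{Monaghan} J.~J.~Monaghan, Smoothed particle hydrodynamics,
{\em Rep. Prog. Phys.} 68 (2005), 1703--1759.

\bibitem{ML} J.~J.~Monaghan and J.~C.~Lattanzio, A refined particle
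method for astrophysical problems, {\em Astron. Astrophys.} 149 (1985),
135--143.

\bibitem{Morris} J.~P.~Morris, A study of the stability properties of
smooth particle hydrodynamics, {\em Publ. Astron. Soc. Aust.} 13 (1996),
97--102.

\bibitem{Oelschlaeger} K.~Oelschl\"ager, On the connection between
Hamiltonian many-particle systems and the hydrodynamical equations,
{\em Arch. Rational Mech. Anal.} 115 (1991), 297--310.

\bibitem{Price} D.~J.~Price, Smoothed particle hydrodynamics and
magnetohydrodynamics, {\em J. Comput. Phys.} 231 (2012), 759--794.

\bibitem{Rasio} F.~A.~Rasio, Particle methods in astrophysical fluid
dynamics, {\em Prog. Theor. Phys. Suppl.} 138 (2000), 609--621.

\bibitem{RHA} J.~I.~Read, T.~Hayfield and O.~Agertz, Resolving mixing in
smoothed particle hydrodynamics, {\em Mon. Not. R. Astron. Soc.} 405
(2010), 1513--1530.

\bibitem{SS} M.~Sch\"ussler and D.~Schmitt, Comments on smoothed
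particle hydrodynamics, {\em Astron. Astrophys.} 97 (1981), 373--379.

\bibitem{Wendland} H.~Wendland, Piecewise polynomial, positive definite
and compactly supported radial functions of minimal degree,
{\em Adv. Comput. Math.} 4 (1995), 389--396.

\bibitem{ZHL} Q.~Zhu, L.~Hernquist and Y.~Li, Numerical convergence in
smoothed particle hydrodynamics, {\em Astrophys. J.} 800 (2015), 6.

\end{thebibliography}
\end{document}
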